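\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Coh}{\mathit{Coh}}
\newcommand{\Flag}{\mathit{Flag}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
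\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The Hall algebra of a surface and Serre's formula]{On the $K$-theoretic Hall algebra of a surface and Serre's multiplicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhao's theorem that the $K$-theoretic Hall algebra of $0$-dimensional sheaves on a smooth projective surface is associative. By an argument of Serre, the class of a Koszul complex depends only on the vector bundle and the zero scheme, and this reduces associativity to the exactness of two bifunctors. We also recover the homomorphism to the shuffle algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $S$ be a smooth projective surface over an algebraically closed field $k$. Write $Q_d$ for the scheme of length $d$ sheaves $\cE$ on $S$ together with a basis of $H^0(\cE)$, and put $G_d=GL_d$. The stack of length $d$ sheaves is $[Q_d/G_d]$. Zhao \cite{Zhao} defined a Hall product on the Grothendieck group of coherent sheaves
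$$K(\Coh)=\bigoplus_{d\geq0}K^{G_d}(Q_d)$$
by means of the schemes $\Flag_{n,m}$ of short exact sequences:
$$Q_n\times Q_m\xleftarrow{\ p\ }\Flag_{n,m}\xrightarrow{\ i\ }Q_{n+m}.$$
The morphism $p$ is not flat. However, $\Flag_{n,m}$ is the zero scheme of a map of vector bundles $\psi_{n,m}$ over $Q_n\times Q_m$, and the refined Gysin map $\psi_{n,m}^!$ takes the place of $p^*$.

This is the source of the difficulty in proving associativity. The two bracketings of a triple product lead to the same scheme of three-step flags, but they cut it out by different equations. The known proofs construct an equivalence between the two systems of equations.

\subsection{Description of the Results}

We show that no such equivalence is needed. This gives a short proof of the following theorem, for Zhao's product, with integer coefficients and in any characteristic.

\begin{theorem}[Theorem \ref{thm:ass}]\label{thm:main}
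The Hall product makes $K(\Coh)$ an associative unital algebra.
\end{theorem}

The idea is as follows. Let a section $s$ of a vector bundle $V$ cut out a subscheme $X$ with ideal $I$. For a coherent sheaf $\cF$ and $N\gg0$, the Euler characteristic of the Koszul complex of $s$ with coefficients in $\cF$ is
\begin{equation}\label{eq:serre}
\chi(\Kos(s)\otimes\cF)=\sum_j(-1)^j\big[\wedge^jV^\vee\otimes\cF/I^{N-j}\cF\big]
\end{equation}
in the Grothendieck group of $X$. The right side does not mention $s$. It is therefore enough to know which bundles hold the variables and the equations. For either bracketing of $a*b*c$, these bundles have three pieces, one for each of the pairs $(a,b)$, $(a,c)$, $(b,c)$. So the two bracketings agree.

We also include a proof of the second theorem of \cite{Zhao}, which concerns the shuffle algebra $\Sh$ of Negu\c{t} \cite{Negut}.

\begin{theorem}[Theorem \ref{thm:shuffle}]\label{thm:second}
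Localization to the torus fixed points defines an algebra homomorphism $\tau:K(\Coh)\to\Sh$.
\end{theorem}

\subsection{Structure of the Paper}

Section \ref{sec:K} proves \eqref{eq:serre} and deduces a criterion for two Gysin maps to be equal. Section \ref{sec:quot} applies the criterion to the Flag schemes. Theorem \ref{thm:main} is proved in Section \ref{sec:hall}, and Theorem \ref{thm:second} in Section \ref{sec:shuffle}.

\subsection{Relations to Other Work}

Both theorems are due to Zhao \cite{Zhao}, who extended constructions of Schiffmann--Vasserot \cite{SV} and Minets \cite{Minets}. His proof of associativity \cite[\S2.3, \S3.5]{Zhao} factors each iterated Gysin map through an affine bundle over an auxiliary correspondence, and then builds an isomorphism between the two affine bundles that matches the equations. Kapranov and Vasserot \cite{KV} describe the stack of filtrations by Maurer--Cartan stacks of dg Lie algebras. Porta and Sala \cite{PS} use derived moduli stacks, their cotangent complexes, and the $2$-Segal property of the Waldhausen construction. Here this comparison step is replaced by the three short statements of Section \ref{sec:indep}, which also show that the product does not depend on choices. The papers \cite{KV,PS} treat sheaves of any dimension, and \cite{PS} works at the level of categories; we do neither.

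Formula \eqref{eq:serre} is classical. It is the argument by which Serre \cite[Ch.~IV.A]{Serre} and Auslander--Buchsbaum \cite{AB} identify Koszul Euler characteristics with multiplicities; see also \cite{EF,Fraser}. The principle that a virtual class depends only on the scheme and the $K$-class of the obstruction theory is due to Siebert \cite{Siebert}, and in $K$-theory to Thomas \cite{Thomas}. Proposition \ref{prop:indep} is an elementary relative and equivariant form of Thomas's result, and like his proof it uses a diagonal embedding. The passage to an affine base is Jouanolou's trick \cite{Jouanolou}. What appears to be new is the use of this principle to prove associativity.

The description of $\Flag_{n,m}$ as a zero scheme, the formal step in Section \ref{sec:hall} and the localization argument in Section \ref{sec:shuffle} follow \cite{Zhao}. We give proofs of all three and use no result of that paper.

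\section{Equivariant $K$-theory}\label{sec:K}

Schemes are quasi-projective over $k$ and carry an action of a linear algebraic group $G$. Sheaves, morphisms and sections are equivariant. We identify a vector bundle with its total space, and often keep its name after pulling it back.

\subsection{Grothendieck Groups}

Let $K^G(X)$ be the Grothendieck group of equivariant coherent sheaves on $X$. We use three standard facts; see \cite{Thomason87} or \cite[Ch.~5]{CG}.

\begin{enumerate}
\item[(K1)] If $X\subset M$ is closed, the Grothendieck group of coherent sheaves on $M$ supported set-theoretically on $X$ is $K^G(X)$. So a bounded complex $C$ of coherent sheaves on $M$ that is exact off $X$ has a class $\chi(C)=\sum_j(-1)^j[H_j(C)]\in K^G(X)$.
\item[(K2)] Pullback on $K^G$ is injective for the projectivization of a nonzero vector bundle, and bijective for a torsor under a vector bundle.
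\item[(K3)] For a subgroup $H\subset G$ and a $G$-scheme $X$, restriction to $\{eH\}\times X$ is an exact equivalence from $G$-equivariant sheaves on $G/H\times X$ to $H$-equivariant sheaves on $X$.
\end{enumerate}

\subsection{Refined Gysin Maps}

For a section $s$ of a vector bundle $V$, let $\Kos(s)$ be the Koszul complex, with terms $\wedge^jV^\vee$.

\begin{definition}
A \textbf{presentation} of a morphism $X\to Y$ consists of vector bundles $W,V$ on $Y$, a morphism of $Y$-schemes $s:W\to V$, and an isomorphism of $Y$-schemes $X\cong s^{-1}(0)$. We do not require $s$ to be linear. Regarding $s$ as a section of $V$ on the total space $\pr:W\to Y$, we define
$$s^!:K^G(Y)\to K^G(X),\qquad s^![\cF]=\chi(\Kos(s)\otimes\pr^*\cF).$$
We allow $G$ to act on the fibres of $W$ by affine maps, but tori will always act linearly.
\end{definition}

This is the refined Gysin map $\sum_j(-1)^j[\Tor_j^{\cO_V}(\cO_W,0_*\cF)]$ used in \cite{Zhao}, where $0$ is the zero section. Indeed, $0_*\cF$ is resolved on $V$ by the Koszul complex of the tautological section with coefficients in the pullback of $\cF$. The terms of this resolution are acyclic for $s^*$, because $W$ and $V$ are flat over $Y$.

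A presentation can be pulled back along any $Y'\to Y$, and we still write $s^!$ for the resulting map. The maps $s^!$ clearly commute with flat pullback, external products and restriction of the group. They commute with proper pushforward by flat base change and the projection formula.

\subsection{Independence of the Equations}\label{sec:indep}

\begin{lemma}[Serre]\label{lem:serre}
Let $s$ be a section of a vector bundle $V$ on $M$, with zero scheme $X$, and let $\cF$ be a coherent sheaf on $M$. Then $\chi(\Kos(s)\otimes\cF)\in K^G(X)$ depends only on $\cF$, the subscheme $X$ and the isomorphism class of $V$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $X$. For $N\geq\operatorname{rank}V$, the sheaves $\wedge^jV^\vee\otimes I^{N-j}\cF$ form a subcomplex $C_N$ of $\Kos(s)\otimes\cF$. Regard $s$ as a surjection from $V^\vee$ onto the degree one part of the Rees algebra $\bigoplus_{r\geq0}I^r$. Then $C_N$ is the degree $N$ part of its Koszul complex with coefficients in $\bigoplus_{r\geq0}I^r\cF$. The homology of that complex is finitely generated over the Rees algebra. It is killed by the image of $s$, hence by all elements of positive degree, so it lives in finitely many degrees.

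Thus $C_N$ is exact for $N\gg0$, and we may compute $\chi$ from the quotient by $C_N$. The terms of the quotient are supported on $X$, which gives \eqref{eq:serre}.
\end{proof}

In the rest of this subsection, \emph{the group is a torus $T$ and $Y$ is affine}. On an affine $T$-scheme the functor of invariant global sections is exact. Hence sections extend from invariant closed subschemes, and short exact sequences of vector bundles split.

\begin{lemma}\label{lem:compose}
Let $W,V,W',V'$ be vector bundles on $Y$. Suppose that $s:W\to V$ presents $X\to Y$ and that $t:W'|_X\to V'|_X$ presents $X'\to X$. Then $X'\to Y$ has a presentation $W\oplus W'\to V\oplus V'$ with zero scheme $X'\subset W'|_X\subset W\oplus W'$ and Gysin map $t^!s^!$.
\end{lemma}

\begin{proof}
Extend $t$ from the closed subscheme $W'|_X$ to a section $\tilde t$ of $V'$ on the affine scheme $W\oplus W'$. Then $(s,\tilde t)$ cuts out $X'$, and its Koszul complex is $\Kos(\tilde t)\otimes\Kos(s)$. Since $\chi(\Kos(\tilde t)\otimes-)$ is additive, we may compute $(s,\tilde t)^![\cF]$ after replacing $\Kos(s)\otimes\pr^*\cF$ by the alternating sum of its homology sheaves. By flatness of $W\oplus W'\to W$, this sum is the pullback of $s^![\cF]$ to $W'|_X$, where $\tilde t=t$.
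\end{proof}

\begin{proposition}\label{prop:indep}
Let $s:W\to V$ and $s':W'\to V'$ be presentations of the same morphism $X\to Y$. If $V\oplus W'\cong V'\oplus W$, then $s^!=s'^!$.
\end{proposition}

\begin{proof}
Let $e:X\to W$ and $e':X\to W'$ be the two embeddings. The translation $t:W'|_X\to W'|_X$, $w'\mapsto w'-e'$, presents the identity of $X$. We have $t^!=\mathrm{id}$, because $\Kos(t)\otimes\pr^*\cF$ resolves the sheaf $\cF$ placed on the section $e'$. By Lemma \ref{lem:compose}, $s^!$ is therefore the Gysin map of a presentation
$$W\oplus W'\to V\oplus W'$$
with zero scheme $(e,e'):X\hookrightarrow W\oplus W'$. By symmetry, $s'^!$ is the Gysin map of a presentation $W\oplus W'\to V'\oplus W$ with the same zero scheme. Now apply Lemma \ref{lem:serre}.
\end{proof}

\subsection{Reduction to an Affine Base}

\begin{lemma}\label{lem:affine}
Let $P\subset G_d$ be the stabilizer of a standard partial flag, $T$ the diagonal torus, and $X\to Y$ a morphism of $P$-schemes. Suppose that $Y$ has a $T$-equivariant affine morphism to $\mathbb{P}(R)$, for a representation $R$ of $T$. Then there is a flat $T$-morphism $Y'\to Y$, with $Y'$ affine, such that the composite
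$$K^P(X)\to K^T(X)\to K^T(X\times_YY')$$
is injective.
\end{lemma}

\begin{proof}
By (K3), the first map is pullback along $P/T\times X\to X$. A point of $P/T$ is a complete flag $F_\bullet$ refining the partial flag, together with a complement to $F_{j-1}$ in $F_j$ for each $j$. So $P/T$ is a tower of projective bundles and of torsors under vector bundles, and (K2) applies.

Let $J$ be the variety of pairs consisting of a line $\ell\subset R$ and a hyperplane not containing $\ell$. It is affine, being the complement of an ample divisor in $\mathbb{P}(R)\times\mathbb{P}(R^\vee)$, and $J\to\mathbb{P}(R)$ is a torsor under $\cHom(R/\ell,\ell)$. Take $Y'=Y\times_{\mathbb{P}(R)}J$ and use (K2) again.
\end{proof}

Over such a $Y$, an identity between composites of Gysin maps may thus be checked after restriction to $T$ and base change to the affine scheme $Y'$.

\subsection{Induction}\label{sec:ind}

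Suppose that $G/P$ is projective and $X$ is a $G$-scheme. Using (K3) and pushforward along the projection, define
$$\Ind_P^G:K^P(X)\cong K^G(G/P\times X)\to K^G(X).$$
Both steps commute with $G$-equivariant proper pushforwards and with the Gysin maps of $G$-equivariant presentations. For $P\subset H\subset G$, factoring the projection through $G/H\times X$ gives $\Ind_H^G\Ind_P^H=\Ind_P^G$.

\subsection{Localization}

This subsection is used only in Section \ref{sec:shuffle}. Let $T\subset G_d$ be the diagonal torus, with characters $z_1,\dots,z_d$, and let $\sigma_d$ be the symmetric group. Put
$$K^T(X)_{\loc}=K^T(X)\otimes_{\mathbb{Z}[z_1^{\pm1},\dots,z_d^{\pm1}]}\mathbb{Q}(z_1,\dots,z_d),\qquad \wedge^\bullet E=\sum_j(-1)^j[\wedge^jE].$$

\begin{theorem}[Thomason \cite{Thomason92}]\label{thm:loc}
For every $T$-scheme $X$, the pushforward $K^T(X^T)_{\loc}\to K^T(X)_{\loc}$ is an isomorphism.
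\end{theorem}

For $d=n+m$, let $P_{n,m}\subset G_d$ be the stabilizer of $k^n$. For a class $\beta$ invariant under $\sigma_n\times\sigma_m$, let $\Sym\beta$ be the sum of $w\beta$ over $w\in\sigma_d/(\sigma_n\times\sigma_m)$.

\begin{lemma}\label{lem:loc}
The following formulas hold in $K^T(X)_{\loc}$.
\begin{enumerate}
\item Let $T$ act trivially on a smooth scheme $Y$. Let $s:W\to V$ be a linear presentation of $X\to Y$, where all weights of $W$ are nonzero. Then
$$s^!\alpha=0_*\Big(\frac{\wedge^\bullet V^\vee}{\wedge^\bullet W^\vee}\,\alpha\Big).$$
\item Let $X$ be a $G_d$-scheme and $\alpha\in K^{P_{n,m}}(X)$. Then
$$\Ind_{P_{n,m}}^{G_d}\alpha=\Sym\frac{\alpha}{\delta},\qquad\text{where }\ \delta=\prod_{i\leq n<j}\Big(1-\frac{z_i}{z_j}\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On each component of $Y$, the class $\wedge^\bullet W^\vee$ is a nonzero Laurent polynomial plus a nilpotent, so it is invertible. Both $X$ and $W$ have fixed locus $Y$, so by Theorem \ref{thm:loc} we may compare the two sides in $K^T(W)_{\loc}$. There, by the Koszul complexes of $s$ and of the zero section, both equal $\wedge^\bullet V^\vee\cdot\pr^*\alpha$.

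(2) Write $P=P_{n,m}$. The fixed points of $G_d/P$ are the points $wP$, and the restriction of $[\cO_{wP}]$ to $wP$ is $w\delta$. So Theorem \ref{thm:loc} gives $1=\sum_w[\cO_{wP}]/w\delta$. A $G_d$-equivariant sheaf on $G_d/P\times X$ is flat over $G_d/P$. If its fibre at $eP$ has class $\alpha$, then its fibre at $wP$ has class $w\alpha$. Multiply it by the above expression for $1$ and push forward to $X$.
\end{proof}

\section{Quot Schemes and Flag Schemes}\label{sec:quot}

\subsection{Framed Families}

A \textbf{family} over a scheme $Z$ is a coherent sheaf on $Z\times S$ that is flat over $Z$ and has support finite over $Z$. Let $\pi:Z\times S\to Z$ be the projection. Since the supports are finite, $\pi_*$ is exact on families, commutes with base change, and takes families to vector bundles. A \textbf{framing} of a family $\cE$ is a map $\phi_\cE:k^d\otimes\cO\to\cE$ that induces an isomorphism $k^d\otimes\cO_Z\cong\pi_*\cE$. It is automatically surjective.

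Framed families of length $d$ are represented by the open subscheme $Q_d$ of Grothendieck's Quot scheme on which the determinant of $k^d\otimes\cO\to\pi_*\cE$ is nonzero. (It is called $Quot_d^\circ$ in \cite{Zhao}.) The group $G_d$ acts by $\phi\mapsto\phi g^{-1}$. The inclusion of $Q_d$ is an affine morphism, and the Quot scheme has an equivariant closed embedding in a projective space. Using the Segre embedding, we see that every product of schemes $Q_d$ satisfies the hypothesis on $Y$ in Lemma \ref{lem:affine}.

Let $\Flag_{n,m}$ be the scheme of exact sequences of framed families
$$0\to\cA\to\cE\to\cB\to0$$
compatible with $0\to k^n\to k^{n+m}\to k^m\to0$. It is the closed $P_{n,m}$-stable subscheme of $Q_{n+m}$ on which $k^n\otimes\cO\subset\pi_*\cE$ is preserved by the functions on the support of the universal family $\cE$. Taking $(\cA,\cB)$ defines $p:\Flag_{n,m}\to Q_n\times Q_m$. Here $P_{n,m}$ acts on the target through $G_n\times G_m$.

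In the same way, the flag $k^n\subset k^{n+m}\subset k^{n+m+l}$ defines a group $P_{n,m,l}$ and a closed subscheme $\Flag_{n,m,l}\subset Q_{n+m+l}$. All closed embeddings between such schemes are denoted by $i$.

\subsection{The Bundles $W$ and $V$}

Since $S$ is a smooth projective surface, we can fix an exact sequence
\begin{equation}\label{eq:diag}
0\to\cV\to\cW\to\cO_{S\times S}\to\cO_\Delta\to0
\end{equation}
in which $\cV$ and $\cW$ are vector bundles. Let $\cB$ be a family over $Z$. Using the projections of $Z\times S\times S$, apply $\pr_{13*}(\pr_{12}^*\cB\otimes\pr_{23}^*(-))$ to \eqref{eq:diag}. The terms of \eqref{eq:diag} are flat over the first factor, and $\pr_{12}^*\cB$ is a family with respect to $\pr_{13}$. So the result is an exact sequence
$$0\to\cV_\cB\to\cW_\cB\to\pi^*\pi_*\cB\to\cB\to0$$
on $Z\times S$, in which $\cV_\cB$ and $\cW_\cB$ are vector bundles and are exact functors of $\cB$. For a second family $\cA$, put
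$$W(\cB,\cA)=\pi_*\cHom(\cW_\cB,\cA),\qquad V(\cB,\cA)=\pi_*\cHom(\cV_\cB,\cA).$$
These are vector bundles on $Z$. They commute with base change and are \emph{exact in each variable}. When $\cA,\cB$ are the universal families over $Q_n\times Q_m$, restriction to $\cV_\cB$ defines
$$\psi_{n,m}:W(\cB,\cA)\to V(\cB,\cA).$$

\begin{proposition}\label{prop:flag}
The map $\psi_{n,m}$ is a $P_{n,m}$-equivariant presentation of $p$. The same holds if $\cV_\cB\to\cW_\cB$ is replaced by any other $G_n\times G_m$-equivariant resolution $\cV'\to\cW'$ of $\cI=\ker\phi_\cB$ by two vector bundles, and $\psi_{n,m}^!$ does not change.
\end{proposition}

\begin{proof}
Work over a scheme $Z\to Q_n\times Q_m$. The resolutions stay exact on $Z\times S$, because $\cB$ is flat. A lift of $Z$ to $\Flag_{n,m}$ is an extension $\cE$ of $\cB$ by $\cA$ together with a lift $\lambda:k^m\otimes\cO\to\cE$ of $\phi_\cB$. Such a pair gives a map $\lambda|_\cI:\cI\to\cA$. The inverse construction is to push out $0\to\cI\to k^m\otimes\cO\to\cB\to0$ along a map $\cI\to\cA$. Since
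$$\Hom(\cI,\cA)=\ker\big(\Hom(\cW_\cB,\cA)\to\Hom(\cV_\cB,\cA)\big),$$
we obtain $\Flag_{n,m}=\psi_{n,m}^{-1}(0)$, compatibly with $G_n\times G_m$.

An element $u$ of the unipotent radical $\Hom(k^m,k^n)$ of $P_{n,m}$ subtracts $\phi_\cA u$ from $\lambda$. Let it act trivially on $V(\cB,\cA)$, and on $W(\cB,\cA)$ by subtracting the composite of $\cW_\cB\to k^m\otimes\cO$ with $\phi_\cA u$. This composite vanishes on $\cV_\cB$, and depends linearly and $G_n\times G_m$-equivariantly on $u$. So the presentation is $P_{n,m}$-equivariant.

The same argument applies to $\cV'\to\cW'$. Call the two presentations $W\to V$ and $W'\to V'$. The sheaf $\cW_\cB\times_\cI\cW'$ is an extension of $\cW_\cB$ by $\cV'$, and also of $\cW'$ by $\cV_\cB$. Apply $\pi_*\cHom(-,\cA)$, and pass to the torus and an affine base by Lemma \ref{lem:affine}. Both extensions split, so $V'\oplus W\cong V\oplus W'$ and Proposition \ref{prop:indep} applies.
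\end{proof}

In particular, $\psi_{n,m}^!$ is the map of \cite[\S3.4]{Zhao}.

\subsection{Three-Step Flags}

Put $X=\Flag_{n,m,l}$ and $Y=Q_n\times Q_m\times Q_l$, and let $\cA,\cB,\cC$ be the universal families over $Y$. The morphism $X\to Y$ that takes the three subquotients factors in two ways:
$$
\begin{tikzcd}
X\ar{r}\ar{d} & X_R=Q_n\times\Flag_{m,l}\ar{d}\\
X_L=\Flag_{n,m}\times Q_l\ar{r} & Y.
\end{tikzcd}
$$
By the definition of the Flag schemes, $X$ is the preimage of $X_L\subset Q_{n+m}\times Q_l$ in $\Flag_{n+m,l}$, and also the preimage of $X_R\subset Q_n\times Q_{m+l}$ in $\Flag_{n,m+l}$. So each of the four arrows is presented by the pullback of a map $\psi$.

\begin{proposition}\label{prop:ass}
As maps $K^{P_{n,m,l}}(Y)\to K^{P_{n,m,l}}(X)$, we have
$$\psi_{n+m,l}^!\,\psi_{n,m}^!=\psi_{n,m+l}^!\,\psi_{m,l}^!.$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:affine}, we may restrict to the torus and pull the square back to an affine base, which we still call $Y$. Then $X_L$ and $X_R$ are affine too, being closed in vector bundles over $Y$. Define bundles on $Y$ by
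\begin{align*}
\mathbf{W}&=W(\cB,\cA)\oplus W(\cC,\cA)\oplus W(\cC,\cB),\\
\mathbf{V}&=V(\cB,\cA)\oplus V(\cC,\cA)\oplus V(\cC,\cB).
\end{align*}

Over $X_L$ there is a universal extension $0\to\cA\to\cE\to\cB\to0$, and $\psi_{n+m,l}$ maps $W(\cC,\cE)$ to $V(\cC,\cE)$. Since $W$ is exact in the second variable and $X_L$ is affine,
$$W(\cC,\cE)\cong W(\cC,\cA)\oplus W(\cC,\cB),$$
and likewise for $V$. By Lemma \ref{lem:compose}, $\psi_{n+m,l}^!\psi_{n,m}^!$ is the Gysin map of some presentation $\mathbf{W}\to\mathbf{V}$ of $X\to Y$.

Over $X_R$ there is a universal extension $0\to\cB\to\cE'\to\cC\to0$, and $\psi_{n,m+l}$ maps $W(\cE',\cA)$ to $V(\cE',\cA)$. Exactness in the first variable gives
$$W(\cE',\cA)\cong W(\cB,\cA)\oplus W(\cC,\cA),$$
and likewise for $V$. So $\psi_{n,m+l}^!\psi_{m,l}^!$ is also the Gysin map of some presentation $\mathbf{W}\to\mathbf{V}$ of $X\to Y$. By Proposition \ref{prop:indep}, the two maps are equal.
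\end{proof}

\section{The $K$-Theoretic Hall Algebra}\label{sec:hall}

\begin{definition}
The \textbf{Hall product} of $a\in K^{G_n}(Q_n)$ and $b\in K^{G_m}(Q_m)$ is
$$a*b=\Ind_{P_{n,m}}^{G_{n+m}}\,i_*\,\psi_{n,m}^!(a\boxtimes b)\in K^{G_{n+m}}(Q_{n+m}),$$
where $a\boxtimes b$ is made $P_{n,m}$-equivariant through $P_{n,m}\to G_n\times G_m$.
\end{definition}

The composite $\Ind\circ\, i_*$ is the pushforward along $G_{n+m}\times_{P_{n,m}}\Flag_{n,m}\to Q_{n+m}$, so this is the product of \cite[\S4.1]{Zhao}.

\begin{theorem}\label{thm:ass}
The algebra $(K(\Coh),*)$ is associative, with unit $1\in K(Q_0)=\mathbb{Z}$.
\end{theorem}

\begin{proof}
If $n=0$ or $m=0$, then $W=V=0$ and the three maps that define the product are identities. This gives the unit.

Let $a,b,c$ have degrees $n,m,l$. Put $G=G_{n+m+l}$, $H=P_{n+m,l}$, $P=P_{n,m,l}$ and $\alpha=a\boxtimes b\boxtimes c\in K^P(Y)$. Since $H/P=G_{n+m}/P_{n,m}$, we have
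$$(a*b)\boxtimes c=\Ind_P^H\,i_*\,\psi_{n,m}^!\,\alpha\quad\text{in }K^H(Q_{n+m}\times Q_l).$$
By Section \ref{sec:ind}, $\Ind_P^H$ commutes with the $H$-equivariant map $i_*\psi_{n+m,l}^!$. Gysin maps also commute with proper pushforward. Therefore
\begin{align*}
(a*b)*c&=\Ind_H^G\,i_*\,\psi_{n+m,l}^!\,\Ind_P^H\,i_*\,\psi_{n,m}^!\,\alpha\\
&=\Ind_P^G\,i_*\,\psi_{n+m,l}^!\,\psi_{n,m}^!\,\alpha,
\end{align*}
where the last $i$ is the embedding of $\Flag_{n,m,l}$ in $Q_{n+m+l}$. The same computation with $H=P_{n,m+l}$ gives
$$a*(b*c)=\Ind_P^G\,i_*\,\psi_{n,m+l}^!\,\psi_{m,l}^!\,\alpha.$$
These agree by Proposition \ref{prop:ass}.
\end{proof}

\section{The Homomorphism to the Shuffle Algebra}\label{sec:shuffle}

\subsection{Fixed Points}

A framed family of length $d$ is fixed by $T\subset G_d$ exactly when the kernel of its framing is a sum of weight spaces, that is, when it is a direct sum of $d$ framed families of length one. Since $Q_1=S$, with universal family $\cO_\Delta$, the fixed locus is an embedding $\iota_d:S^d\to Q_d$. It commutes with $\sigma_d$. Restriction to $T$ followed by the inverse of $\iota_{d*}$ (Theorem \ref{thm:loc}) therefore defines
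$$\tau:K(\Coh)\to\Sh=\bigoplus_{d\geq0}K^T(S^d)_{\loc}^{\sigma_d}.$$

\subsection{The Shuffle Product}

Let $\Delta_{ij}\subset S^d$ be the locus where the $i$-th and $j$-th points coincide. Define $\wedge^\bullet(x\,\cO_{\Delta_{ij}})$ from a resolution by vector bundles, using the multiplicativity of $\wedge^\bullet$.

\begin{definition}[\cite{Negut}, normalized as in \cite{Zhao}]
The \textbf{shuffle product} of $R,R'\in\Sh$, of degrees $n$ and $m$, is
$$R*R'=\Sym\Big[(R\boxtimes R')\prod_{i\leq n<j}\zeta_{ij}\Big(\frac{z_j}{z_i}\Big)\Big],\qquad
\zeta_{ij}(x)=\frac{\wedge^\bullet(x\,\cO_{\Delta_{ij}})}{(1-x)(1-x^{-1})}.$$
\end{definition}

\begin{theorem}\label{thm:shuffle}
The map $\tau:K(\Coh)\to\Sh$ is an algebra homomorphism.
\end{theorem}

\begin{proof}
Clearly $\tau(1)=1$. Let $a,b$ have degrees $n,m$. After localization,
$$a\boxtimes b=(\iota_n\times\iota_m)_*(\tau a\boxtimes\tau b).$$
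Over $S^{n+m}$ the universal families are $\cA=\bigoplus_{i\leq n}z_i\cO_{\Gamma_i}$ and $\cB=\bigoplus_{j>n}z_j\cO_{\Gamma_j}$, where $\Gamma_i$ is the graph of the $i$-th projection. Hence
$$W(\cB,\cA)^\vee=\bigoplus_{i\leq n<j}\frac{z_j}{z_i}\,\pr_{ji}^*\cW,\qquad V(\cB,\cA)^\vee=\bigoplus_{i\leq n<j}\frac{z_j}{z_i}\,\pr_{ji}^*\cV,$$
and $[\cV]-[\cW]=[\cO_\Delta]-1$ by \eqref{eq:diag}. The map $\psi_{n,m}^!$ commutes with $(\iota_n\times\iota_m)_*$, and the zero section of $W(\cB,\cA)$ parametrizes the direct sum $\cA\oplus\cB$. So Lemma \ref{lem:loc}(1) gives
$$i_*\psi_{n,m}^!(a\boxtimes b)=(\iota_{n+m})_*\Big[(\tau a\boxtimes\tau b)\prod_{i\leq n<j}\frac{\wedge^\bullet\big(\frac{z_j}{z_i}\cO_{\Delta_{ij}}\big)}{1-\frac{z_j}{z_i}}\Big].$$
By Lemma \ref{lem:loc}(2), we obtain $a*b$ from this class by dividing by $\prod_{i\leq n<j}(1-z_i/z_j)$ and applying $\Sym$. The result is $(\iota_{n+m})_*(\tau a*\tau b)$.
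\end{proof}

\end{document}
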